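\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\newtheorem{introdefinition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introtheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
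\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\AutBic}{\Aut^+_{\mathrm{Bic}}}
\newcommand{\AutGH}{\Aut^+_{\mathrm{GH},\mathrm{Bic}}}

\begin{document}

\title{Short Proofs for Quantum Symmetries of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Faroß's theorem that the quantum automorphism
group of a hypergraph acts maximally on a pair of hypergraph
$C^*$-algebras, and of his identification of this quantum group with
Bichon's in the case of graphs. The first theorem tacitly requires the
generators of the two algebras to be non-zero. We determine when they are,
and we show that the theorem can fail when they are not.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Wang's quantum permutation group $S_X^+$ of a finite set $X$~\cite{wang98}
is a compact matrix quantum group in the sense of
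Woronowicz~\cite{woronowicz87}. Its $C^*$-algebra is generated by a
universal \emph{magic unitary}, that is, an $X\times X$ matrix of
projections in which every row and every column sums to $1$.
Bichon~\cite{bichon03} and Banica~\cite{banica05} attached subgroups of
$S_X^+$ to graphs, and Goswami-Hossain~\cite{goswami23} treated
multigraphs. Faroß~\cite{faross24} extended the theory to hypergraphs, see
also his thesis~\cite{faross25}. This article simplifies the proofs of all
three theorems announced in the introduction of~\cite{faross24}, and we
keep their numbering.

\subsection{Quantum automorphisms of hypergraphs}

A hypergraph $\Gamma=(V,E)$ is described by two $V\times E$ matrices $A_s$
and $A_r$ with entries in $\{0,1\}$, whose columns indicate the source
$s(e)\subseteq V$ and the range $r(e)\subseteq V$ of each edge.

\begin{introdefinition}[\cite{faross24}]\label{def:qaut}
A \emph{quantum automorphism} of $\Gamma$ is a pair $(u,w)$ of magic
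unitaries over a unital $C^*$-algebra, indexed by $V$ and $E$
respectively, with
\[
  A_s w = uA_s, \qquad A_r w = uA_r .
\]
The compact matrix quantum group $\Aut^+(\Gamma)$ consists of the universal
unital $C^*$-algebra generated by the entries of such a pair, with
fundamental representation $u\oplus w$.
\end{introdefinition}

Often one of the two matrices determines the other, and for graphs one
recovers known quantum groups.

\begin{introtheorem}[Theorem~\ref{thm:subgroup}]\label{intro:1}
If $\Gamma$ has no multi-edges, then $\Aut^+(\Gamma)\subseteq S_V^+$. If
the dual $\Gamma^*$ has none, then $\Aut^+(\Gamma)\subseteq S_E^+$.
\end{introtheorem}

\begin{introtheorem}[Theorem~\ref{thm:graph},
Theorem~\ref{thm:multigraph}]\label{intro:2}
For directed graphs and for simple graphs, $\Aut^+(\Gamma)$ is Bichon's
quantum group $\AutBic(\Gamma)$. For multigraphs, it is the quantum group
$\AutGH(\Gamma)$ of Goswami-Hossain whenever the latter is defined, that
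is, in the absence of isolated vertices.
\end{introtheorem}

Both proofs exploit that a column or row of $w$ spans a commutative
algebra. Separation of points then replaces the inclusion-exclusion
argument of~\cite{faross24}. Directed and simple graphs are covered by one
argument, which needs no vertex degrees. For multigraphs, a counting
argument replaces the appeal to representation theory.

The formulas relating $u$ and $w$ are those of Faroß. For simple graphs,
Theorem~\ref{intro:2} was recovered at the level of $*$-algebras by
Baziotis-Chatzinikolaou-Hoefer~\cite{baziotis25} by means of a non-local
game, see also~\cite{kar26}.

\subsection{Actions on hypergraph \texorpdfstring{$C^*$}{C*}-algebras}

Trieb-Weber-Zenner~\cite{trieb24} associate with $\Gamma$ a $C^*$-algebra
$C^*(\Gamma)$ generated by projections $p_v$ and partial isometries $s_e$.
Let $\Gamma'=(\Gamma^*)^{\mathrm{op}}$, which has vertex set $E$ and edge
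set $V$. Extending work of Schmidt-Weber~\cite{schmidt18} on graphs, Faroß
studies maps $\alpha_1$ on $C^*(\Gamma)$ and $\alpha_2$ on $C^*(\Gamma')$
of the form
\begin{equation}\label{eq:action}
\begin{aligned}
  \alpha_1(p_v)&=\sum_{x\in V}p_x\otimes u_{xv}, &\qquad
  \alpha_1(s_e)&=\sum_{f\in E}s_f\otimes w_{fe},\\
  \alpha_2(p_e)&=\sum_{f\in E}p_f\otimes w_{fe}, &\qquad
  \alpha_2(s_v)&=\sum_{x\in V}s_x\otimes u_{xv}.
\end{aligned}
\end{equation}
His main theorem says that $\Aut^+(\Gamma)$ is the largest compact matrix
quantum group acting faithfully on both algebras in this way. We prove it
in the following form.

\begin{introtheorem}[Theorems~\ref{thm:existence}, \ref{thm:faithful}
and~\ref{thm:maximal}]\label{intro:3}
Let $\Gamma$ be a hypergraph.
\begin{enumerate}
\item $\Aut^+(\Gamma)$ acts on $C^*(\Gamma)$ and on $C^*(\Gamma')$
  via~\eqref{eq:action}.
\item Each of the two actions is faithful if the generators of its algebra
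  are non-zero. For $C^*(\Gamma)$ this condition means that no $s(e)$ or
  $r(e)$ is empty. For $C^*(\Gamma')$ it means that $\Gamma$ has no sinks
  and no sources.
\item Suppose that all $p_v\in C^*(\Gamma)$ and all $p_e\in C^*(\Gamma')$
  are non-zero. If a compact matrix quantum group $G$ acts faithfully on
  both algebras via~\eqref{eq:action}, for some matrices $u,w$ over $C(G)$,
  then $G\subseteq\Aut^+(\Gamma)$.
\end{enumerate}
\end{introtheorem}

The non-vanishing hypotheses are not stated in~\cite[Theorem~3]{faross24}.
The proof given there uses exactly these hypotheses when it takes the
generators to be linearly independent. They cannot be omitted: without
them, (2) and (3) are both false, see Section~\ref{sec:examples}.

Our proof treats $\bp=(p_v)$ and $\bs=(s_e)$ as single elements of the
$C^*$-algebras $C^*(\Gamma)^V$ and $C^*(\Gamma)^E$. The hypergraph
relations are linear in $\bp$, $\bs^*\bs$ and $\bs\bs^*$, and
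multiplication by a magic unitary is a $*$-homomorphism on such vectors.
Each relation is therefore checked in one line, with no index computations.
Maximality follows by reading the first of these lines backwards for
$\Gamma$ and for $\Gamma'$, which is the strategy of~\cite{faross24}. For
graph $C^*$-algebras, Bhattacharjee-Joardar~\cite{bhattacharjee22} have a
different conceptual construction of the action, through Pimsner algebras.

\subsection*{Overview of the article}

Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:magic} provides three elementary lemmas and proves
Theorem~\ref{intro:1}. Sections~\ref{sec:graphs} and~\ref{sec:action} prove
Theorems~\ref{intro:2} and~\ref{intro:3} and are independent of each other.
Section~\ref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Index sets are finite, tensor products of $C^*$-algebras are minimal, and
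the zero algebra counts as unital. A \emph{partition of unity} in a unital
$C^*$-algebra $\CC$ is a family of projections $(z_i)_{i\in I}$ with sum
$1$. Its members are mutually orthogonal. Hence, for every unital
$C^*$-algebra $\A$, the map
\begin{equation}\label{eq:partition}
  \A^I\to\A\otimes\CC,\qquad (a_i)\mapsto\sum_{i\in I}a_i\otimes z_i
\end{equation}
is a unital $*$-homomorphism, where $\A^I$ carries the entrywise
operations. It is injective if no $z_i$ is zero.

\subsection{Graphs and hypergraphs}

A \emph{hypergraph} $\Gamma=(V,E)$ consists of finite sets $V,E$ and maps
$s,r\colon E\to\PP(V)$. We put $(A_s)_{ve}=1$ if $v\in s(e)$ and
$(A_s)_{ve}=0$ otherwise, and likewise for $A_r$. A vertex is a \emph{sink}
if its row in $A_s$ vanishes, a \emph{source} if its row in $A_r$ vanishes,
\emph{isolated} if it is both, and \emph{inner} if it is neither. We say
that $\Gamma$ has \emph{no multi-edges} if $e\mapsto(s(e),r(e))$ is
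injective. The hypergraphs $\Gamma^*$ and $\Gamma'$ have vertex set $E$ and
edge set $V$. Their source and range matrices are $(A_s^*,A_r^*)$ and
$(A_r^*,A_s^*)$ respectively.

A \emph{multigraph} is a hypergraph in which all $s(e)$ and $r(e)$ are
singletons, which we identify with vertices. A \emph{directed graph} has
$E\subseteq V\times V$, with $s(v,v')=\{v\}$ and $r(v,v')=\{v'\}$. In a
\emph{simple graph}, $E$ consists of two-element subsets of $V$ and
$s(e)=r(e)=e$. In the last two cases we write $v\sim v'$ if $(v,v')$,
respectively $\{v,v'\}$, is an edge, and $A_\Gamma$ denotes the $0$-$1$
matrix of this relation.

\subsection{Compact matrix quantum groups}

We refer to~\cite{woronowicz87,neshveyev13} for the basic theory. A compact
matrix quantum group $G$ has a $C^*$-algebra $C(G)$, a comultiplication
$\Delta$, and a dense Hopf $*$-algebra $\OO(G)$ with counit $\varepsilon$.
Its Haar state $h$ satisfies $(h\otimes\id)\Delta=h(\cdot)1$ and is
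faithful on $\OO(G)$. We write $H\subseteq G$ if there is a surjective
unital $*$-homomorphism $C(G)\to C(H)$ respecting $\Delta$, and $H=G$ if
there is a bijective one. We call $H$ a \emph{quotient} of $G$ if $C(H)$ is
a unital subalgebra of $C(G)$ with the restricted comultiplication.

\begin{definition}\label{def:action}
An \emph{action} of $G$ on a unital $C^*$-algebra $\A$ is a unital
$*$-homomorphism $\alpha\colon\A\to\A\otimes C(G)$ with
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$, for which some dense
$*$-subalgebra $\B$ satisfies
$\alpha(\B)\subseteq\B\otimes_{\mathrm{alg}}\OO(G)$ and
$(\id\otimes\varepsilon)\alpha|_\B=\id$. It is \emph{faithful} if it is not
an action of a proper quotient of $G$.
\end{definition}

\subsection{Quantum automorphism groups of graphs}

Each of the next two quantum groups has as its fundamental representation
the universal magic unitary subject to the listed relations.

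\begin{definition}[\cite{bichon03}]\label{def:bichon}
For a directed or simple graph, $\AutBic(\Gamma)$ is defined by a
$V\times V$ magic unitary $u$ such that $A_\Gamma u=uA_\Gamma$ and such
that $u_{vx}$ commutes with $u_{v'y}$ whenever $v\sim v'$ and $x\sim y$.
\end{definition}

\begin{definition}[\cite{goswami23}, in the form used in~\cite{faross24}]
For a multigraph without isolated vertices, $\AutGH(\Gamma)$ is defined by
an $E\times E$ magic unitary $w$ with the following relations, where
\[
  \sigma(e,x):=\sum_{f:\,s(f)=x}w_{ef},\qquad
  \rho(e,x):=\sum_{f:\,r(f)=x}w_{ef}.
\]
\begin{enumerate}[label=(GH\arabic*)]
\item $\sigma(e,x)$ depends only on $s(e)$ and $x$, and $\rho(e,x)$ depends
  only on $r(e)$ and $x$.
\item $w_{ef}=0$ if $s(e)$ is inner and $s(f)$ is a source, or if $r(e)$ is
  inner and $r(f)$ is a sink.
\item $\sigma(e_1,x)=\rho(e_2,x)$ if $s(e_1)=r(e_2)$ and $x$ is inner.
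\end{enumerate}
\end{definition}

\subsection{Hypergraph \texorpdfstring{$C^*$}{C*}-algebras}

The following definition is from~\cite{trieb24}. As in~\cite{faross24}, we
apply it also when some $s(e)$ or $r(e)$ is empty.

\begin{definition}\label{def:cstar}
$C^*(\Gamma)$ is universal for mutually orthogonal projections
$(p_v)_{v\in V}$ and partial isometries $(s_e)_{e\in E}$ satisfying
\[
  s_e^*s_f=\delta_{ef}\sum_{v\in r(e)}p_v,\qquad
  s_es_e^*\le\sum_{v\in s(e)}p_v,\qquad
  p_v\le\sum_{e:\,v\in s(e)}s_es_e^*,
\]
where the last relation is imposed only if $v$ is not a sink.
\end{definition}

By the first two relations, $\sum_v p_v$ acts as a unit on all generators.
So $(p_v)$ is a partition of unity.

\section{Magic unitaries and hypergraphs}\label{sec:magic}

\subsection{Three lemmas on magic unitaries}

None of these facts is new, but their proofs are short enough to include.
The first one allows us to transpose and to pass to duals.

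\begin{lemma}\label{lem:dual}
For magic unitaries $u,w$ and a scalar matrix $A$, the relations
\[
  Aw=uA,\qquad Aw^T=u^TA,\qquad A^*u=wA^*
\]
are equivalent. In particular, if $(u,w)$ is a quantum automorphism of
$\Gamma$, then so is $(u^T,w^T)$, and $(w,u)$ is a quantum automorphism of
$\Gamma^*$ and of $\Gamma'$.
\end{lemma}
\begin{proof}
We have $u^T=u^*=u^{-1}$ and $w^T=w^*=w^{-1}$, which gives the first
equivalence. The third relation is the adjoint of the second.
\end{proof}

The next lemma is standard, see for
instance~\cite[Proposition~2.1.3]{schmidt20}.

\begin{lemma}\label{lem:adjacent}
A magic unitary $u$ commutes with a scalar matrix $A$ if and only if
$u_{vx}u_{v'y}=0$ whenever $A_{vv'}\neq A_{xy}$.
\end{lemma}
\begin{proof}
We have
$u_{vx}(Au-uA)_{vy}\,u_{v'y}=(A_{vv'}-A_{xy})\,u_{vx}u_{v'y}$, and summing
the left side over $x$ and $v'$ gives back $(Au-uA)_{vy}$.
\end{proof}

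The last lemma is contained in an argument of
Bhowmick-Skalski-So{\l}tan~\cite[Section~3]{bhowmick14}, who use induction
on the weights.

\begin{lemma}\label{lem:weights}
Let $u$ be an $X\times X$ matrix whose rows are partitions of unity. If
there are numbers $\mu_x>0$ with $\sum_x\mu_xu_{xy}=\mu_y1$ for all $y$,
then $u$ is a magic unitary.
\end{lemma}
\begin{proof}
Since $\mu_xu_{xy}\le\mu_y1$, we have $\mu_x\le\mu_y$ whenever
$u_{xy}\ne0$. Thus $\mu_y1\le\mu_y\sum_xu_{xy}$, so every column sum is at
least $1$. The column sums add up to $|X|\cdot1$, so each equals $1$.
\end{proof}

\subsection{Hypergraphs without multi-edges}

Theorem~\ref{intro:1} comes from applying~\eqref{eq:partition} to one
column of $w$.

\begin{theorem}\label{thm:subgroup}
If $\Gamma$ has no multi-edges, then $\Aut^+(\Gamma)\subseteq S_V^+$. If
$\Gamma^*$ has no multi-edges, then $\Aut^+(\Gamma)\subseteq S_E^+$.
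\end{theorem}
\begin{proof}
Fix $f\in E$. The unital $*$-homomorphism $\xi\mapsto\sum_e\xi_ew_{ef}$ on
$\C^E$ sends the rows of $A_s$ and $A_r$ to entries of $A_sw=uA_s$ and
$A_rw=uA_r$. Without multi-edges, these rows separate the points of $E$, so
they generate $\C^E$ as a unital algebra. Hence each $w_{ef}$ is a
polynomial in the entries of $u$, and the canonical map
$C(S_V^+)\to C(\Aut^+(\Gamma))$ is onto. For the second claim, apply the
same argument to the quantum automorphism $(w,u)$ of $\Gamma^*$.
\end{proof}

\section{Link to classical graphs}\label{sec:graphs}

\subsection{Directed and simple graphs}

Call $(v,v')$ an \emph{arc} if $v\sim v'$, and let $[v,v']$ be the
corresponding edge. An edge has one arc in a directed graph and two arcs in
a simple graph. In both cases, $v'\mapsto[v,v']$ enumerates the edges $e$
with $v\in s(e)$, and $v\mapsto[v,v']$ enumerates those with $v'\in r(e)$.

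\begin{theorem}\label{thm:graph}
If $\Gamma$ is a directed or simple graph, then
$\Aut^+(\Gamma)=\AutBic(\Gamma)$.
\end{theorem}
\begin{proof}
We show that $(u,w)$ is a quantum automorphism if and only if $u$ satisfies
Definition~\ref{def:bichon} and
\begin{equation}\label{eq:edge}
  w_{[v,v']f}=\sum_{(x,y):\,[x,y]=f}u_{vx}u_{v'y}
  \qquad\forall\, v\sim v',\ f\in E.
\end{equation}
Then $u\mapsto u$ is an isomorphism of the two universal $C^*$-algebras,
and it respects $\Delta$ because it does so on the generators $u_{vx}$.

Let $(u,w)$ be a quantum automorphism. Fix an edge $f=[x,y]$ and vertices
$v,v'$. If $\Gamma$ is simple, assume $v\ne v'$; in the excluded case
$u_{vx}u_{v'y}=0$ holds anyway. The elements
\[
  a:=(uA_s)_{vf}=\sum_{e:\,v\in s(e)}w_{ef},\qquad
  b:=(uA_r)_{v'f}=\sum_{e:\,v'\in r(e)}w_{ef}
\]
are sums over the same column of $w$. So $ab=ba$, and this product is
$w_{[v,v']f}$ if $v\sim v'$ and $0$ otherwise. On the other hand,
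$(a,b)=(u_{vx},u_{v'y})$ for a directed graph and
$(a,b)=(u_{vx}+u_{vy},\,u_{v'x}+u_{v'y})$ for a simple graph. In both
cases, orthogonality in the rows and columns of $u$ shows that $ab$ is the
right side of~\eqref{eq:edge} and that
\[
  u_{vx}u_{v'y}=u_{vx}\,ab=u_{vx}\,ba=u_{vx}u_{v'y}u_{vx}.
\]
The last term is self-adjoint, so $u_{vx}$ and $u_{v'y}$ commute. Moreover,
their product is $0$ if $v\nsim v'$. Applying this to $(u^T,w^T)$, we see
that $u_{vx}u_{v'y}=0$ also when $v\sim v'$ and $x\nsim y$. Hence
$A_\Gamma u=uA_\Gamma$ by Lemma~\ref{lem:adjacent}.

Conversely, let $u$ satisfy Definition~\ref{def:bichon} and define $w$
by~\eqref{eq:edge}. For a simple graph this is unambiguous, since reversing
all arcs only swaps commuting factors. For a fixed arc $(v,v')$, the
products $u_{vx}u_{v'y}$ sum to $1$. They are projections if $x\sim y$, and
they vanish otherwise by Lemma~\ref{lem:adjacent}. Hence each row of $w$ is
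a partition of unity. By the same lemma, the inner sum in
\[
  (A_sw)_{vf}=\sum_{[x,y]=f}\ \sum_{v':\,v\sim v'}u_{vx}u_{v'y}
  =\sum_{[x,y]=f}u_{vx}=(uA_s)_{vf}
\]
may be taken over all $v'\in V$, which justifies the middle equality.
Likewise $A_rw=uA_r$. Finally, all sets $s(e)$ have the same size
$m\in\{1,2\}$, so summing the last display over $v$ gives
$m\sum_ew_{ef}=m1$. Thus $w$ is a magic unitary.
\end{proof}

\subsection{Multigraphs}

Here we solve the intertwiner relations for $u$ instead of $w$. The
relations of Goswami-Hossain are exactly the conditions for a solution to
exist.

\begin{theorem}\label{thm:multigraph}
If $\Gamma$ is a multigraph without isolated vertices, then
$\Aut^+(\Gamma)=\AutGH(\Gamma)$.
\end{theorem}
\begin{proof}
Let $w$ be an $E\times E$ magic unitary. By Lemma~\ref{lem:dual}, $(u,w)$
is a quantum automorphism if and only if $u$ is a magic unitary with
$A_s^*u=wA_s^*$ and $A_r^*u=wA_r^*$, that is,
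\begin{equation}\label{eq:vertex}
  u_{s(e)x}=\sigma(e,x),\qquad u_{r(e)x}=\rho(e,x)
  \qquad\forall\, e\in E,\ x\in V.
\end{equation}
As no vertex is isolated, \eqref{eq:vertex} prescribes every entry of $u$.
The prescriptions are consistent if and only if (GH1) holds and
$\sigma(e_1,x)=\rho(e_2,x)$ for all $x$ whenever $s(e_1)=r(e_2)$. For inner
$x$, the latter condition is (GH3). For a source $x$ we have
$\rho(e_2,x)=0$, so it says that $\sigma(e_1,x)=0$ whenever $s(e_1)$ is
inner. This is the first half of (GH2), and sinks $x$ give the second half.

A solution $u$ of~\eqref{eq:vertex} is automatically a magic unitary.
Indeed, its rows are partitions of unity because those of $w$ are. Adding
both equations in~\eqref{eq:vertex} and summing over $e$ gives
$\sum_v\mu_vu_{vx}=\mu_x1$ for the degrees
$\mu_v=|s^{-1}(v)|+|r^{-1}(v)|>0$, so Lemma~\ref{lem:weights} applies.

Hence $w$ extends to a quantum automorphism exactly when it satisfies
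(GH1)--(GH3), and then $u$ is given by~\eqref{eq:vertex}. So $w\mapsto w$
is the required isomorphism.
\end{proof}

\section{Actions on hypergraph
\texorpdfstring{$C^*$}{C*}-algebras}\label{sec:action}

\noindent
Let $\A$ and $\CC$ be unital $C^*$-algebras. We view the elements of $\A^I$
as row vectors, with entrywise product, adjoint and order. A vector $\ba$
is called \emph{orthogonal} if $a_i^*a_k=0$ for $i\ne k$. For an
$I\times J$ matrix $z$ over $\CC$, define
$\ba\cdot z\in(\A\otimes\CC)^J$ by
\[
  (\ba\cdot z)_j:=\sum_{i\in I}a_i\otimes z_{ij}.
\]
Scalar matrices $T$ satisfy $(\ba T)\cdot z=\ba\cdot(Tz)$ and
$(\ba\cdot z)T=\ba\cdot(zT)$.

Let $D$ be the diagonal $V\times V$ matrix with entry $0$ at the sinks and
$1$ elsewhere. Definition~\ref{def:cstar} then says that $\bp=(p_v)$ is a
projection, that $\bs=(s_e)$ is a partial isometry, that both vectors are
orthogonal, and that
\begin{equation}\label{eq:relations}
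  \bs^*\bs=\bp A_r,\qquad \bs\bs^*\le\bp A_s,\qquad
  \bp D\le(\bs\bs^*)A_s^*.
\end{equation}
The first line of~\eqref{eq:action} reads $\alpha_1(\bp)=\bp\cdot u$ and
$\alpha_1(\bs)=\bs\cdot w$.

\subsection{Existence of the actions}

All products of generators are handled by the following observation.

\begin{lemma}\label{lem:hom}
If $z$ is a magic unitary, then $\ba\mapsto\ba\cdot z$ is a
$*$-homomorphism, and it maps orthogonal vectors to orthogonal vectors.
\end{lemma}
\begin{proof}
Its $j$-th component is the map~\eqref{eq:partition} for the $j$-th column
of $z$. If $\ba$ is orthogonal and $j\neq l$, then
$(\ba\cdot z)_j^*(\ba\cdot z)_l=\sum_ia_i^*a_i\otimes z_{ij}z_{il}=0$.
\end{proof}

\begin{theorem}\label{thm:existence}
For every hypergraph $\Gamma$, the formulas~\eqref{eq:action} define
actions of $\Aut^+(\Gamma)$ on $C^*(\Gamma)$ and on $C^*(\Gamma')$.
\end{theorem}
\begin{proof}
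If $v$ is a sink and $x\in s(f)$, then
$0\le u_{vx}\le(uA_s)_{vf}=(A_sw)_{vf}=0$. Transposing gives $u_{xv}=0$ as
well. Hence $uD=Du$.

Put $\bP=\bp\cdot u$ and $\bS=\bs\cdot w$. By Lemma~\ref{lem:hom}, $\bP$ is
a projection, $\bS$ is a partial isometry, and both are orthogonal. Since
$*$-homomorphisms preserve order, the same lemma and Lemma~\ref{lem:dual}
give
\begin{align*}
  \bS^*\bS&=(\bs^*\bs)\cdot w=\bp\cdot(A_rw)=\bp\cdot(uA_r)=\bP A_r,\\
  \bS\bS^*&=(\bs\bs^*)\cdot w\le\bp\cdot(A_sw)=\bp\cdot(uA_s)=\bP A_s,\\
  \bP D&=(\bp D)\cdot u\le(\bs\bs^*)\cdot(A_s^*u)
        =(\bs\bs^*)\cdot(wA_s^*)=(\bS\bS^*)A_s^*.
\end{align*}
These are the relations~\eqref{eq:relations}, so the $*$-homomorphism
$\alpha_1$ exists. It is unital because the rows of $u$ sum to $1$. The
identities in Definition~\ref{def:action} hold on the generators, since
$u\oplus w$ is the fundamental representation. So $\alpha_1$ is an action,
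with $\B$ the $*$-algebra generated by the $p_v$ and $s_e$. The same
argument for the quantum automorphism $(w,u)$ of $\Gamma'$ yields
$\alpha_2$.
\end{proof}

\subsection{Faithfulness of the actions}

Faithfulness is immediate once the generators are known to be non-zero. An
explicit representation decides when this is the case.

\begin{theorem}\label{thm:faithful}
The generators of $C^*(\Gamma)$ are all non-zero if and only if no $s(e)$
or $r(e)$ is empty, and then $\alpha_1$ is faithful. The generators of
$C^*(\Gamma')$ are all non-zero if and only if $\Gamma$ has no sinks and no
sources, and then $\alpha_2$ is faithful.
\end{theorem}
\begin{proof}
If $s(e)$ or $r(e)$ is empty, then $s_e=0$ by~\eqref{eq:relations}. Suppose
that none of these sets is empty, and let
\[
  I:=\{(v,e)\mid v\in s(e)\}\cup\{(v,\ast)\mid v\text{ is a sink}\}.
\]
On $\ell^2(I\times\N)$, let $P_v$ and $Q_e$ project onto the basis vectors
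with first coordinate $v$ and second coordinate $e$ respectively. All of
them have infinite rank, so there are partial isometries $S_e$ with
$S_e^*S_e=\sum_{v\in r(e)}P_v$ and $S_eS_e^*=Q_e$. The non-zero operators
$P_v$, $S_e$ satisfy Definition~\ref{def:cstar} by the choice of $I$.

Non-zero entries of an orthogonal vector are linearly independent. Hence
every entry of $u$ and $w$ is obtained from some $\alpha_1(p_v)$ or
$\alpha_1(s_e)$ by applying a bounded functional to the first leg. If
$\alpha_1$ is an action of a quotient $H$, then $C(H)$ contains all these
entries, so $H$ is not proper. The second statement is the first one for
$\Gamma'$.
\end{proof}

\subsection{Maximality of the actions}

It remains to recover Definition~\ref{def:qaut} from the two actions.

\begin{theorem}\label{thm:maximal}
Suppose that all $p_v\in C^*(\Gamma)$ and all $p_e\in C^*(\Gamma')$ are
non-zero. Let a compact matrix quantum group $G$ act on both algebras
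via~\eqref{eq:action}, for some matrices $u,w$ over $C(G)$. If at least one
of the actions is faithful, then $G\subseteq\Aut^+(\Gamma)$.
\end{theorem}
\begin{proof}
We compare coefficients of the non-zero orthogonal projections $p_x$. Since
$(\alpha_1(p_v))_v$ is a partition of unity, so is each row of $u$. Since
$\alpha_1$ is coassociative, $\Delta(u_{xv})=\sum_yu_{xy}\otimes u_{yv}$.
Applying $h\otimes\id$ and summing over $x$ gives
\[
  \mu_v1=\sum_{y\in V}\mu_yu_{yv},\qquad\text{where }
  \mu_v:=\sum_{x\in V}h(u_{xv}).
\]
The counit condition at $p_v$ says that $u_{vv}\in\OO(G)$ and
$\varepsilon(u_{vv})=1$ (see Remark~\ref{rem:core} if $p_v\notin\B$). So
$u_{vv}$ is a non-zero projection in $\OO(G)$, and $\mu_v\ge h(u_{vv})>0$.
By Lemma~\ref{lem:weights}, $u$ is a magic unitary. Using $\alpha_2$, so is
$w$.

Now Lemma~\ref{lem:hom} gives
\[
  \bp\cdot(uA_r)=\alpha_1(\bp A_r)=\alpha_1(\bs^*\bs)
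  =(\bs^*\bs)\cdot w=\bp\cdot(A_rw),
\]
so $uA_r=A_rw$. The range matrix of $\Gamma'$ is $A_s^*$, so the same line
for $\alpha_2$ gives $wA_s^*=A_s^*u$. By Lemma~\ref{lem:dual}, $(u,w)$ is a
quantum automorphism of $\Gamma$.

We obtain a unital $*$-homomorphism $C(\Aut^+(\Gamma))\to C(G)$, which
respects $\Delta$ by the first paragraph. Its image, with fundamental
representation $u\oplus w$, is a quotient of $G$ that acts via $\alpha_1$
and $\alpha_2$. By faithfulness, the image is all of $C(G)$.
\end{proof}

For an action given by formulas on generators, one usually understands that
the generators lie in the algebra $\B$ of Definition~\ref{def:action}. The
theorem does not depend on this convention.

\begin{remark}\label{rem:core}
The convention served only to show $h(u_{vv})>0$. For this we may replace
$G$ by its reduced version, so that $h$ is faithful on $C(G)$. Let
$(c_{ij})$ be the matrix of $\alpha_1$ in a basis of the span of the
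generators, so that $\Delta(c_{ij})=\sum_kc_{ik}\otimes c_{kj}$. By the
orthogonality relations~\cite{woronowicz87}, the Peter-Weyl projections of
$L^2(G)$ are given on $C(G)$ by maps $(\id\otimes\omega)\Delta$ with
$\omega$ bounded. They therefore preserve the finite-dimensional span of
the $c_{ij}$. Only finitely many can be non-zero on it, so
$c_{ij}\in\OO(G)$.

Thus $\theta:=(\id\otimes\varepsilon)\alpha_1$ is a $*$-homomorphism on the
$*$-algebra generated by the $p_v$ and $s_e$. It extends to $C^*(\Gamma)$,
because inequalities between projections are algebraic relations. The
identity $(\theta\otimes\id)\alpha_1=\alpha_1$ holds on the generators,
hence everywhere. Evaluating it on $\B$ and applying
$\id\otimes\varepsilon$ shows $\theta|_\B=\id$. So $\theta=\id$, which is
the counit condition used above.
\end{remark}

\subsection{Hypergraphs with vanishing generators}\label{sec:examples}

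Two small examples show that the hypotheses in Theorem~\ref{intro:3} cannot
be dropped. In the first one, faithfulness fails for an ordinary directed
graph.

\begin{example}
Let $\Gamma$ have vertices $a,b,c$ and edges $\ell=(a,a)$, $(a,b)$,
$(a,c)$. Exchanging $b$ and $c$ shows that $\Aut^+(\Gamma)$ is non-trivial.
As edges of $\Gamma'$, the sinks $b$ and $c$ have empty range. So
$s_b=s_c=0$ in $C^*(\Gamma')$, and then $p_{(a,b)}=p_{(a,c)}=0$. Hence
$C^*(\Gamma')\cong C(\T)$ is generated by $s_a$. From $uD=Du$ we get
$u_{aa}=1$, so $\alpha_2$ is the trivial action and is not faithful.
\end{example}

In the second one, maximality fails.

\begin{example}
Let $\Gamma$ have vertices $a,b,c$ and the four edges
\[
  \ell_a\colon\{a\}\to\{a\},\quad \ell_b\colon\{b\}\to\{b\},\quad
  e\colon\{a\}\to\{c\},\quad f\colon\emptyset\to\{c\}.
\]
In $C^*(\Gamma)$ we find successively $s_f=0$, $p_c=0$ and $s_e=0$. In
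$C^*(\Gamma')$ we find $s_c=0$ and $p_e=p_f=0$. In both cases the remaining
relations define $C(\T)\oplus C(\T)$. The permutation that exchanges
$a\leftrightarrow b$ and $\ell_a\leftrightarrow\ell_b$ and fixes $c,e,f$
therefore gives faithful actions of $\mathbb{Z}_2$ on both algebras, of the
form~\eqref{eq:action}.

However, $\Aut^+(\Gamma)$ is trivial. The relation $uA_s=A_sw$ shows that
$u$ fixes the vector $(2,1,0)^T$ of row sums of $A_s$. This forces
$u_{aa}=u_{cc}=1$, so $u$ is the identity matrix. Its entries generate
$C(\Aut^+(\Gamma))$ by the proof of Theorem~\ref{thm:subgroup}.
\end{example}

\section{Open questions}\label{sec:questions}

The examples show that some hypothesis is needed in Theorem~\ref{intro:3},
but they do not identify the weakest one.

\begin{question}
For which hypergraphs with vanishing generators is $\Aut^+(\Gamma)$ still
the largest quantum group acting faithfully on both algebras
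via~\eqref{eq:action}?
\end{question}

Schäfer-Weber~\cite{schaefer24} use a variant of $C^*(\Gamma)$ in which an
edge with empty range contributes a projection that need not vanish.

\begin{question}
Can this variant be extended to empty sources in such a way that
faithfulness and maximality hold for all hypergraphs?
\end{question}

\end{document}
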